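\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\lb}{\underline{\beta}}
\newcommand{\ub}{\overline{\beta}}
\newcommand{\lf}{\underline{f}}
\newcommand{\uf}{\overline{f}}
\allowdisplaybreaks

\begin{document}
\title{Sharp Bounds on Policy Relevant Treatment Effects with Multidimensional Unobserved Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ura and Zhang (2024) bound policy relevant treatment effects without a threshold-crossing model by relaxing a bilinear program. Their bounds equal those of Mogstad, Santos, and Torgovitsky (2018) when threshold crossing holds and the weights of the target do not depend on the unobserved heterogeneity. We show that no relaxation is needed. For every bounded outcome, every instrument, and every target in their class, the sharp bounds are the values of a linear program. For continuous outcomes that satisfy two density bounds, a grid of $N$ points gives relative error $O(N^{-2})$, uniformly over instruments and targets, and this rate is optimal. We also determine exactly the targets of Mogstad, Santos, and Torgovitsky to which the equivalence extends. Finally, for continuous outcomes and the usual targets, the relaxation is sharp if and only if the data are compatible with generalized monotonicity.

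\medskip
\noindent\textbf{Keywords:} instrumental variables, partial identification, convex order, linear programming, monotonicity
\end{abstract}

\section{Introduction}

Instrumental variables seldom point identify policy relevant treatment effects (PRTEs), so these parameters are often bounded. When treatment follows the threshold-crossing model of Heckman and Vytlacil (2005), Mogstad, Santos, and Torgovitsky (2018, hereafter MST) compute bounds by linear programming. That model forces everyone to respond to the instrument in the same direction, which can be hard to defend.

Ura and Zhang (2024, hereafter UZ) drop threshold crossing. They assume only that a latent vector $V$, independent of the instrument, accounts for selection in the conditional means of the potential outcomes. The target and the identified moments are then bilinear in unknown functions. UZ replace each product by its McCormick (1976) envelope and obtain convex-relaxation (CvR) bounds. Their main result, Theorem 6, says that the CvR bounds equal the MST bounds if threshold crossing happens to hold and the weights of the target do not depend on $V$. This leaves open what the sharp bounds are in their model, whether they can be computed, and how far the equivalence extends. UZ characterize the identified set only for a binary outcome, and pose other outcomes as an open problem.

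This paper answers these questions. First, we characterize the identified set for any bounded outcome (Theorem \ref{thm:set}). It is described by convex-order inequalities, and the bilinear set of UZ is sharp only when the outcome is binary. Second, we show that the sharp PRTE bounds are the values of a linear program (Theorem \ref{thm:lp}). The result allows continuous instruments, covariates, weights that depend on $V$, and shape restrictions. These bounds are always valid and are never wider than the CvR bounds. They equal the MST bounds under the hypotheses of UZ's theorem.

Third, we find the exact reach of that theorem. Among separable weights, which include every target of MST and every example of UZ, we give a necessary and sufficient condition for the equivalence (Theorem \ref{thm:mst}). For a continuous outcome and weights free of $V$, we also show that the CvR bounds are sharp if and only if the data are compatible with generalized monotonicity (Theorem \ref{thm:gm}). With a binary instrument, the CvR bounds on the average treatment effect are then conservative exactly when the data refute threshold crossing.

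Lastly, the sharp bounds are tractable. With a discrete outcome and instrument and the usual weights, the program is finite, and its size is linear in the number of instrument values. With a continuous outcome, a fixed grid attains the optimal error rate $N^{-2}$ under two density bounds (Theorem \ref{thm:rate} and Proposition \ref{prop:lower}).

Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:model} sets up the model. Section \ref{sec:id} contains the identification results, Section \ref{sec:comp} treats computation, and Section \ref{sec:num} gives examples. Section \ref{sec:end} concludes. Proofs are in the Appendix.

\subsection{Related Literature}\label{sec:lit}

Under full independence of the instrument and the potential outcomes, sharp bounds without monotonicity are given by Balke and Pearl (1997), Richardson and Robins (2014), Kitagawa (2021), Song et al.\ (2024), and Koles\'ar, Montiel Olea, and Roth (2025). They can be strictly narrower than the mean-independence bounds of Manski (1990). Our program takes from Richardson and Robins and from Koles\'ar et al.\ the idea of treating one instrument value at a time. For a binary outcome and weights free of $V$, it reproduces the full-independence bounds. For other outcomes those results do not apply, because UZ restrict only conditional means. The closest work under such an assumption is Huber, Laff\'ers, and Mellace (2017), who derive sharp bounds for a binary instrument under mean independence within compliance types.

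Within the threshold-crossing model, Marx (2024) uses the convex order and the theorem of Strassen (1965) to sharpen the MST bounds. Theorem \ref{thm:set} carries his idea to an unknown selection rule. Tan, Blanchet, and Syrgkanis (2026) obtain sharp bounds in the threshold-crossing model by optimal transport, and Han and Yang (2024) do so by optimizing over latent distributions. Removing randomization by means of an atomless variable, as we do in Theorem \ref{thm:lp}, is an idea that goes back to Dvoretzky, Wald, and Wolfowitz (1951).

Heckman and Vytlacil (2001) show that Manski's bounds are sharp under threshold crossing. Bai et al.\ (2024) extend this to generalized monotonicity. Theorem \ref{thm:gm}(i) is the counterpart of their result in the present model, and part (ii) is a converse for arbitrary instruments.

Mean-preserving rounding of the outcome has been used to obtain outer bounds under full independence. Levis et al.\ (2023) round to two points. The preprint arXiv:2612.43569 rounds to finer grids and bounds the loss through the dual program. Theorem \ref{thm:rate} concerns a different model, and its constant depends on neither the instrument nor the target.

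\section{Model Setup and Target Parameters}\label{sec:model}

We observe $(Y,D,Z)$, where $D\in\{0,1\}$ and $Y=DY_1+(1-D)Y_0$. The potential outcomes lie in a compact interval $I=[y^L,y^U]$. The random vector $Z=(Z_0,X)$ collects instruments and covariates, and its distribution is unrestricted. We write $\PP$ and $\E$ for the true distribution and expectation, $|\cdot|$ for Lebesgue measure, and $t_\pm=\max\{\pm t,0\}$. All functions are Borel, and functions that agree almost everywhere are identified. We maintain Assumption 1 of UZ.

\begin{assumption}\label{as:model}
There is a random vector $V$ such that (i) $\E[Y_d\mid D,Z,V]=\E[Y_d\mid X,V]$ for $d=0,1$, and (ii) given $Z$, $V$ is uniform on $\V=[0,1]^K$.
\end{assumption}

The unknown is $m_{\PP}=(m_{\PP,0},m_{\PP,1},m_{\PP,D})$, where $m_{\PP,d}(v,x)=\E[Y_d\mid V=v,X=x]$ and $m_{\PP,D}(v,z)=\E[D\mid V=v,Z=z]$. A generic triple $m=(m_0,m_1,m_D)$ takes values in $I^2\times[0,1]$, and we put $e_1=m_D$ and $e_0=1-m_D$. The target parameter is $\Gamma^\star(m_\PP)$, where
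\[
\Gamma^\star(m)=\sum_{d,d'\in\{0,1\}}\E\int_\V m_d(v,X)\,e_{d'}(v,Z)\,\omega_{dd'}(v,Z)\,dv .
\]
The weights $\omega_{dd'}$ are known or identified, and $\|\omega_{dd'}\|_1=\E\int_\V|\omega_{dd'}(v,Z)|dv<\infty$. For the average treatment effect (ATE), $\omega_{1d'}=1$ and $\omega_{0d'}=-1$. The weights of the effects on the treated and the untreated, and of the selection bias, are also free of $v$. Those of the generalized local average treatment effect $\E[Y_1-Y_0\mid V\in\V^\star]$ are not.

The data identify
\begin{gather*}
q_d(z)=\PP(D=d\mid Z=z),\qquad \mu_d(z)=\E[Y1\{D=d\}\mid Z=z],\\
S_d(c,z)=\E[(Y-c)_+1\{D=d\}\mid Z=z].
\end{gather*}

\subsection{Shape Restrictions}

We allow a set $\R$ with $m_\PP\in\R$, defined by any combination of the following restrictions, or by none.
\begin{itemize}
\item[(R1)] $m_0\le m_1$.
\item[(R2)] $\E[m_D(v,Z)h(Z)\mid X=x]\ge0$ for almost every $(v,x)$, for each $h$ in a given family of bounded functions.
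\item[(R3)] $\Gamma^{\rho}(m)\le b_\rho$ for each $\rho$ in a given family of integrable weights free of $v$. Here $\Gamma^\rho$ is $\Gamma^\star$ with $\rho$ in place of $\omega$, and $b_\rho$ is known.
\end{itemize}
Restriction (R1) is monotone treatment response in the mean. Restriction (R2) gives stochastic monotonicity when $h$ contrasts higher with lower instrument values. Restriction (R3) covers average monotone response, monotone selection, and monotone selection on gains. These are Conditions 6, 1, and 7--9 of UZ, respectively.\footnote{Under their Conditions 2--4, $m_D$ is known. The constraints in Theorem \ref{thm:set} are then already convex in $(m_0,m_1)$.}

\section{Identification Analysis}\label{sec:id}

\subsection{Identified Set for $m_\PP$}

Let $\mathcal P$ be the set of distributions of $(Y_0,Y_1,D,Z,V)$ that satisfy Assumption \ref{as:model} and generate the observed distribution of $(Y,D,Z)$. The sharp identified set for $m_\PP$ is $\{m_P:P\in\mathcal P\}\cap\R$.

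A \emph{grid} is a finite subset of $I$ that contains both endpoints. Let $G$ be a grid or $I$ itself. Define $\M(G)$ as the set of $m$ such that, almost surely and for $d=0,1$,
\begin{gather}
\int_\V e_d(v,Z)\,dv=q_d(Z),\qquad \int_\V m_d(v,X)e_d(v,Z)\,dv=\mu_d(Z),\label{eq:means}\\
\int_\V (m_d(v,X)-c)_+\,e_d(v,Z)\,dv\le S_d(c,Z)\qquad\text{for all }c\in G.\label{eq:cx}
\end{gather}
At $c=y^L$ and $c=y^U$, \eqref{eq:cx} follows from \eqref{eq:means}. Hence $\M(\{y^L,y^U\})$ is the bilinear set of UZ when all instrument functions are used.

\begin{theorem}\label{thm:set}
Under Assumption \ref{as:model}, $\{m_P:P\in\mathcal P\}=\M(I)$.
\end{theorem}

The inequalities say that, given $(D,Z)$, the latent mean $m_D$-selected by the treatment, namely $Dm_1(V,X)+(1-D)m_0(V,X)$, is no more dispersed than the observed outcome. The next corollary shows that Theorem 3 of UZ, which gives sharpness for a binary outcome, extends to no other outcome.

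\begin{corollary}\label{cor:binary}
Under Assumption \ref{as:model}, if $Y\in G$ almost surely, then $\M(G)=\M(I)$. Moreover, $\M(\{y^L,y^U\})=\M(I)$ only if $Y\in\{y^L,y^U\}$ almost surely.
\end{corollary}

\subsection{An Exact Linear Program}

The set $\M(I)$ is in general not convex. We therefore treat the latent means as random variables $A=(A_0,A_1)$ and optimize over their distribution. The program $\mathrm{LP}(G)$ minimizes or maximizes
\[
\Gamma^\star(\Pi)=E_\Pi\big[A_0\,\omega_{0D}(V,Z)+A_1\,\omega_{1D}(V,Z)\big]
\]
over distributions $\Pi$ of $(V,A,D,Z)$ with $A\in G^2$, subject to the following constraints.
\begin{itemize}
\item[(L1)] $(V,Z)$ has the same distribution as under $\PP$, and $(V,A)$ is independent of $Z$ given $X$.
\item[(L2)] For $d=0,1$ and $c\in G$, we have $\Pi(D=d\mid Z)=q_d(Z)$, $E_\Pi[A_d1\{D=d\}\mid Z]=\mu_d(Z)$, and $E_\Pi[(A_d-c)_+1\{D=d\}\mid Z]\le S_d(c,Z)$.
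\item[(L3)] Where (R1), (R2), or (R3) is imposed, we have, respectively, $A_0\le A_1$, $E_\Pi[Dh(Z)\mid V,A,X]\ge0$, or $\Gamma^\rho(\Pi)\le b_\rho$.
\end{itemize}
Every constraint is linear in $\Pi$. Because the distribution of $Z$ is fixed, the independence in (L1) means that
\[
E_\Pi\big[f(V,A)\{s(Z)-\E[s(Z)\mid X]\}\big]=0
\]
for all continuous $f$ and bounded $s$. The second constraint in (L3) means that $E_\Pi[f(V,A)s(X)Dh(Z)]\ge0$ for all such $f,s\ge0$. Let $\lb(G)$ and $\ub(G)$ be the optimal values.

\begin{theorem}\label{thm:lp}
Let Assumption \ref{as:model} hold, and let $G$ be a grid or $I$.
\begin{itemize}
\item[(i)] Both optima of $\mathrm{LP}(G)$ are attained, and
\[
\big(\lb(G),\ub(G)\big)\subseteq\{\Gamma^\star(m):m\in\M(G)\cap\R\}\subseteq\big[\lb(G),\ub(G)\big].
\]
The last inclusion is an equality if the weights are constant in $v$ on each cell of a finite partition of $\V$.
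\item[(ii)] The sharp bounds on the target are $\lb(I)$ and $\ub(I)$. They equal $\lb(G)$ and $\ub(G)$ if $Y\in G$ almost surely. In general, they are the limits of $\lb(G_n)$ and $\ub(G_n)$ along any grids whose mesh tends to zero.
\end{itemize}
\end{theorem}

With $G=\{y^L,y^U\}$, Theorem \ref{thm:lp} solves the bilinear program of UZ exactly. The CvR constraints convexify each product $m_de_d$ on its own. Our program also requires all the products, across treatments and instrument values, to come from a single distribution of $(A_0,A_1)$.

\subsection{Identification Power of the Convex-Relaxation Bounds}\label{sec:power}

In this subsection we impose no shape restrictions. We take the CvR bounds as in Theorem 6 of UZ, with all instrument functions and with the ranges $I$ and $[0,1]$ in the envelopes. That is, each product $m_de_d$ in \eqref{eq:means} and in $\Gamma^\star$ is replaced by a function $m_{dD}$, with $m_de_{1-d}$ replaced by $m_d-m_{dD}$, subject to
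\[
(m_d,e_d,m_{dD})\in\operatorname{conv}\{(a,e,ae):a\in I,\ e\in[0,1]\}\quad\text{at each }(v,z).
\]
The CvR bounds contain $[\lb(G),\ub(G)]$ for every $G$.

\begin{condition}[Separable Weights]\label{con:sep}
For $d=0,1$, the difference $r_d(z)=\omega_{dd}(v,z)-\omega_{d,1-d}(v,z)$ does not depend on $v$.
\end{condition}

Every target in Table 1 of UZ is separable. So is every target of MST, for which we can take $\omega_{d0}=\omega_{d1}$. Put $w_d(v,x)=\E[\omega_{d,1-d}(v,Z)\mid X=x]$ and $\Gamma_0=\E[Yr_D(Z)]$. Under Condition \ref{con:sep}, both \eqref{eq:means} and its relaxation imply
\begin{equation}\label{eq:sep}
\Gamma^\star(m)=\Gamma_0+\sum_{d=0,1}\E\int_\V w_d(v,X)\,m_d(v,X)\,dv .
\end{equation}

We first compare the CvR bounds with the MST bounds. Write $p=q_1$. \emph{Threshold crossing} means that $D=1\{U\le p(Z)\}$, where $U$ is uniform on $[0,1]$ given $Z$ and $\E[Y_d\mid D,Z,U]=\E[Y_d\mid X,U]$. We identify $u$ with $v_1$ and let the weights depend on $v$ only through $u$. The MST bounds are the extremes of $\Gamma^\star(m)$ subject to \eqref{eq:means} and $m_D(u,z)=1\{u\le p(z)\}$, where $m_0$ and $m_1$ are functions of $(u,x)$.

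Let $p^L(x)$ and $p^U(x)$ be the essential infimum and supremum of $p(Z)$ given $X=x$. Under threshold crossing, $Y_d$ is observed only when $U\in O_d(X)$, where $O_1(x)=[0,p^U(x)]$ and $O_0(x)=(p^L(x),1]$.

\begin{condition}\label{con:w}
For $d=0,1$ and almost every $x$, there is a number $\gamma_d(x)$ such that $w_d(\cdot,x)=\gamma_d(x)$ almost everywhere on $O_d(x)$, and $\gamma_d(x)\{w_d(\cdot,x)-\gamma_d(x)\}\ge0$ almost everywhere off $O_d(x)$.
\end{condition}

\begin{theorem}\label{thm:mst}
Let Assumption \ref{as:model} and Condition \ref{con:sep} hold.
\begin{itemize}
\item[(i)] Under Condition \ref{con:w}, the CvR bounds equal the MST bounds whenever the latter are nonempty. If threshold crossing also holds, both equal the sharp bounds $[\lb(I),\ub(I)]$.
\item[(ii)] Suppose $0<p^L(X)<p^U(X)<1$ almost surely and Condition \ref{con:w} fails. Then there is a threshold-crossing model with the same distribution of $(D,Z)$ under which $\ub(I)$, and hence the CvR upper bound, strictly exceeds the MST upper bound.
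\end{itemize}
\end{theorem}

Weights free of $v$ satisfy Condition \ref{con:w}, so part (i) contains Theorem 6 of UZ.\footnote{For such weights, the proof shows that both methods allow the same pairs $(\int m_0\,dv,\int m_1\,dv)$. The equality therefore survives any restriction on these pairs, as in UZ.} It also admits weights that put extra emphasis on individuals whose $Y_d$ is never observed. Part (ii) shows that no other separable weights can be admitted. In particular, the equivalence fails for every generalized local average treatment effect with $0<|\V^\star|<1$, because $O_0$ and $O_1$ overlap and cover $[0,1]$.

Equality with the MST bounds does not imply sharpness, as Section \ref{sec:num} shows. We next determine when the CvR bounds are sharp, for weights free of $v$. Let $\bar q_d(x)$ be the essential supremum of $q_d(Z)$ given $X=x$, and let
\[
N_d(m,x)=\{v\in\V:\E[e_d(v,Z)\mid X=x]=0\}
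\]
be the set of types who never take treatment $d$. By \eqref{eq:means}, $|N_d(m,x)|\le1-\bar q_d(x)$.

\begin{condition}[Compatibility with Generalized Monotonicity]\label{con:gm}
There is an $m\in\M(I)$ such that, for $d=0,1$, $|N_d(m,X)|=1-\bar q_d(X)$ almost surely on $\{w_d(X)\ne0\}$.
\end{condition}

For a discrete instrument with finitely many values, the equality says that one instrument value draws into treatment $d$ everyone who ever takes it. This is the generalized monotonicity of Bai et al.\ (2024). Condition \ref{con:gm} asks only that the data be compatible with it.

\begin{theorem}\label{thm:gm}
Let Assumption \ref{as:model} hold, and let the weights be free of $v$.
\begin{itemize}
\item[(i)] If Condition \ref{con:gm} holds, the CvR bounds are sharp.
\item[(ii)] If Condition \ref{con:gm} fails and $\PP(Y\in\{y^L,y^U\})=0$, the sharp bounds lie strictly inside the CvR bounds at both ends.
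\end{itemize}
\end{theorem}

For the ATE with a binary instrument, Condition \ref{con:gm} says that the data can be explained without defiers, which is the hypothesis tested by Huber and Mellace (2015). With a continuous outcome, the relaxation then loses information exactly when the data reveal that threshold crossing fails.

\section{Computation}\label{sec:comp}

\subsection{Finite-Dimensional Programs}

Suppose that $Z$ takes $J$ values and that the weights are constant in $v$ on cells $\V_1,\dots,\V_L$. All the examples of UZ have $L\le2$. We omit covariates; discrete covariates require one block of variables for each of their values. For a grid $G$ and $a\in G^2$, let $\nu_d(k,a,z)=\Pi(V\in\V_k,A=a,D=d\mid Z=z)\ge0$. The constraints (L1) and (L2) become
\begin{gather*}
\nu_0(k,a,z)+\nu_1(k,a,z)=\nu(k,a),\qquad \sum_a\nu(k,a)=|\V_k|,\qquad \sum_{k,a}\nu_d(k,a,z)=q_d(z),\\
\sum_{k,a}a_d\,\nu_d(k,a,z)=\mu_d(z),\qquad \sum_{k,a}(a_d-c)_+\,\nu_d(k,a,z)\le S_d(c,z)\quad(c\in G).
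\end{gather*}
The objective and (L3) are also linear in these variables. Any solution extends to a feasible $\Pi$ with the same objective value by taking $V$ uniform within its cell. So this finite program has the same values as $\mathrm{LP}(G)$.

For a grid of $n$ points there are $Ln^2(J+1)$ variables after eliminating $\nu_0$. A binary outcome thus needs $4L(J+1)$ variables for the sharp bounds, against $L(3J+2)$ for the CvR bounds.

\subsection{Approximation Error for Continuous Outcomes}

We return to arbitrary instruments, covariates, weights, and restrictions $\R$. Take $I=[-1,1]$, which is only a normalization for separable weights. We use the grid
\[
G_N=\{\pm(1-j^2/N^2):j=0,\dots,N\}.
\]

\begin{assumption}\label{as:dens}
(i) Given $(D,Z)$, $Y$ has a density at most $\uf<\infty$. (ii) For some $P\in\mathcal P$ with $m_P\in\R$, each $Y_d$ has, given $(V,D,Z)$, a density at least $\lf>0$ on $I$.
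\end{assumption}

Part (ii) says that the data can be explained by a model in which the outcomes contain some noise of full support. It places no restriction on selection.

\begin{theorem}\label{thm:rate}
Under Assumptions \ref{as:model} and \ref{as:dens}, $[\lb(G_N),\ub(G_N)]$ contains the sharp bounds, and
\[
\ub(I)-\lb(I)\ \ge\ \Big(1-\frac{5\uf}{\lf^{2}N^2}\Big)\big(\ub(G_N)-\lb(G_N)\big).
\]
\end{theorem}

The constant does not involve the instrument, the dimension of $V$, the weights, or the shape restrictions. In the setting of the previous subsection, relative error $\varepsilon$ therefore needs $O(LJ/\varepsilon)$ variables. The program $\mathrm{LP}(G_N)$ uses $2N$ moments of the outcome at each $(d,z)$. No other choice of moments gives a better rate.

\begin{proposition}\label{prop:lower}
Let $D=1$, let $Z$ be constant, and let the target be $\E[Y_1\mid V_1\le1/2]$, with no shape restrictions. For any bounded functions $\phi_1,\dots,\phi_N$ on $[-1,1]$, there are two models that satisfy Assumptions \ref{as:model} and \ref{as:dens} with $\lf=1/6$ and $\uf=7/6$, that have the same moments $\E[\phi_j(Y)]$, and whose sharp upper bounds differ by $1/\{3\pi^2(N+1)^2\}$.
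\end{proposition}

Any valid upper bound computed from these moments must exceed the sharp bound by at least this amount in one of the two models.

\section{Numerical Illustration}\label{sec:num}

Let $I=[0,1]$ and $Z\in\{0,1\}$, with $p(1)=0.6$ and $p(0)=p\le0.4$. The untreated have $Y=0.3$. Among the treated, $Y$ is uniform on $[0.55,0.65]$ if $Z=1$ and on $[0.4,0.5]$ if $Z=0$. These data arise from compliers, defiers, and never-takers in the proportions $0.6$, $p$, and $0.4-p$.

By Lemma \ref{lem:manski} in the Appendix, the CvR bounds on the ATE are $[0.06-0.7p,\ 0.46+0.3p]$. The MST constraints are met by $m_0=0.3$, with $m_1=0.45$ on $[0,p]$ and $m_1=(0.36-0.45p)/(0.6-p)$ on $(p,0.6]$. By Theorem \ref{thm:mst}, the MST bounds are the same.

The convex-order inequalities force $m_1(v)\in[0.55,0.65]$ where $m_D(v,1)>0$, and $m_1(v)\in[0.4,0.5]$ where $m_D(v,0)>0$. So every type is untreated at some instrument value, which gives $m_0=0.3$. Moreover,
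\[
\int m_1\,dv=0.36+0.45p+\int m_1(v)\{1-m_D(v,0)-m_D(v,1)\}\,dv .
\]
The last integral lies in $[0,0.4-p]$, and the never-takers can give it any such value. The sharp bounds are therefore $[0.06+0.45p,\ 0.46-0.55p]$. As Table \ref{tab} shows, they identify the sign of the ATE where the other bounds do not.

\begin{table}[h]
\centering
\caption{Bounds on the ATE}\label{tab}
\begin{tabular}{lccc}
\toprule
 & $p=0.2$ & $p=0.3$ & $p=0.4$\\
\midrule
MST and CvR & $[-0.080,\,0.520]$ & $[-0.150,\,0.550]$ & $[-0.220,\,0.580]$\\
Sharp & $[0.150,\,0.350]$ & $[0.195,\,0.295]$ & $\{0.240\}$\\
\bottomrule
\end{tabular}
\end{table}

The loss can be total. Let $p(0)=p(1)=1/2$, keep $Y=0.3$ for the untreated, and let the treated outcome be a constant $b_z$, with $b_0\ne b_1$. The same argument point identifies the ATE. The CvR bounds have width $1-|b_1-b_0|/2$, which can be arbitrarily close to their largest possible width of one.

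This design also shows that Assumption \ref{as:dens} cannot simply be dropped. Suppose $b_0$ and $b_1$ lie in one interval, of length $\ell$, of a grid $G$. Rounding the outcome to $G$ as in Lemma \ref{lem:round} leaves $\M(G)$ unchanged, and it puts the two treated distributions at total variation distance $\delta=|b_1-b_0|/\ell$. The rounded data allow always-takers and never-takers of mass $(1-\delta)/2$ each. Hence $\ub(G)-\lb(G)\ge1-\delta$.

\section{Conclusion}\label{sec:end}

The bilinear structure of the UZ model is no obstacle to sharp bounds. They solve a linear program, which is finite for discrete data and piecewise constant weights, and which can be approximated at the optimal rate for continuous outcomes. The equivalence with MST holds for an explicit class of separable weights and for no others. For continuous outcomes and weights free of $V$, the relaxation is sharp only when the data are compatible with generalized monotonicity.

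Some questions remain. For nonseparable weights we obtain the sharp bounds, but we do not characterize when they equal the MST bounds. With a continuous instrument, the program is indexed by a continuum of instrument values, as is that of UZ. We have not studied inference.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Bai, Y., S. Huang, S. Moon, A. M. Shaikh, and E. J. Vytlacil (2024): ``On the Identifying Power of Generalized Monotonicity for Average Treatment Effects,'' arXiv:2405.14104.
\item Balke, A. and J. Pearl (1997): ``Bounds on Treatment Effects from Studies with Imperfect Compliance,'' \emph{Journal of the American Statistical Association}, 92, 1171--1176.
\item Dvoretzky, A., A. Wald, and J. Wolfowitz (1951): ``Elimination of Randomization in Certain Statistical Decision Procedures and Zero-Sum Two-Person Games,'' \emph{Annals of Mathematical Statistics}, 22, 1--21.
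\item Han, S. and S. Yang (2024): ``A Computational Approach to Identification of Treatment Effects for Policy Evaluation,'' \emph{Journal of Econometrics}, 240; arXiv:2009.13861.
\item Heckman, J. J. and E. J. Vytlacil (2001): ``Instrumental Variables, Selection Models, and Tight Bounds on the Average Treatment Effect,'' in \emph{Econometric Evaluation of Labour Market Policies}, Physica-Verlag, 1--15.
\item Heckman, J. J. and E. J. Vytlacil (2005): ``Structural Equations, Treatment Effects, and Econometric Policy Evaluation,'' \emph{Econometrica}, 73, 669--738.
\item Huber, M., L. Laff\'ers, and G. Mellace (2017): ``Sharp IV Bounds on Average Treatment Effects on the Treated and Other Populations under Endogeneity and Noncompliance,'' \emph{Journal of Applied Econometrics}, 32, 56--79.
\item Huber, M. and G. Mellace (2015): ``Testing Instrument Validity for LATE Identification Based on Inequality Moment Constraints,'' \emph{Review of Economics and Statistics}, 97, 398--411.
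\item Kitagawa, T. (2021): ``The Identification Region of the Potential Outcome Distributions under Instrument Independence,'' \emph{Journal of Econometrics}, 225, 231--253.
\item Koles\'ar, M., J. L. Montiel Olea, and J. Roth (2025): ``Evaluating Counterfactual Policies Using Instruments,'' arXiv:2512.24096.
\item Leskel\"a, L. and M. Vihola (2017): ``Conditional Convex Orders and Measurable Martingale Couplings,'' \emph{Bernoulli}, 23, 2784--2807.
\item Levis, A. W., M. Bonvini, Z. Zeng, L. Keele, and E. H. Kennedy (2023): ``Covariate-Assisted Bounds on Causal Effects with Instrumental Variables,'' arXiv:2301.12106.
\item Manski, C. F. (1990): ``Nonparametric Bounds on Treatment Effects,'' \emph{American Economic Review}, 80, 319--323.
\item Marx, P. (2024): ``Sharp Bounds in the Latent Index Selection Model,'' \emph{Journal of Econometrics}, 238; arXiv:2012.02390.
\item McCormick, G. P. (1976): ``Computability of Global Solutions to Factorable Nonconvex Programs: Part I,'' \emph{Mathematical Programming}, 10, 147--175.
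\item Mogstad, M., A. Santos, and A. Torgovitsky (2018): ``Using Instrumental Variables for Inference About Policy Relevant Treatment Parameters,'' \emph{Econometrica}, 86, 1589--1619.
\item ``Preserve the Target, Relax the Sharpness: Certified Compression for Scalable Instrumental Variable Partial Identification'' (2026): arXiv:2612.43569.
\item Richardson, T. S. and J. M. Robins (2014): ``ACE Bounds; SEMs with Equilibrium Conditions,'' \emph{Statistical Science}, 29, 363--366.
\item Song, Y., F. R. Guo, K. C. G. Chan, and T. S. Richardson (2024): ``The Categorical Instrumental Variable Model: Characterization, Partial Identification, and Statistical Inference,'' arXiv:2405.09510.
\item Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.
\item Tan, J., J. Blanchet, and V. Syrgkanis (2026): ``Partial Identification of Policy-Relevant Treatment Effects with Instrumental Variables via Optimal Transport,'' arXiv:2604.12263.
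\item Ura, T. and L. Zhang (2024): ``Policy Relevant Treatment Effects with Multidimensional Unobserved Heterogeneity,'' arXiv:2403.13738. Result numbers refer to the latest version.
\end{list}

\appendix
\section*{Appendix}
Appendix \ref{app:a} proves the results on the identified set and the linear program. Appendix \ref{app:b} proves the results on the CvR bounds, and Appendix \ref{app:c} those on the approximation error.

\section{Proofs of Theorems \ref{thm:set} and \ref{thm:lp} and Corollary \ref{cor:binary}}\label{app:a}

For a triple $m$, let $\Pi_m$ be the following distribution. The pair $(V,Z)$ is distributed as under $\PP$, $A_d=m_d(V,X)$, and $D=1$ with probability $m_D(V,Z)$ given $(V,Z)$. Then $\Gamma^\star(\Pi_m)=\Gamma^\star(m)$. If $m\in\M(G)\cap\R$, then $\Pi_m$ satisfies (L1)--(L3) for $G$, although $A$ need not lie in $G^2$.

We use the conditional version of Strassen's theorem (Leskel\"a and Vihola, 2017, Theorem 1.4). Suppose that $B$ and $Y$ are integrable and that, given a random element $W$, the distribution of $B$ is almost surely below that of $Y$ in the convex order. Then there is a triple $(\hat B,\hat Y,\hat W)$ with $(\hat B,\hat W)\sim(B,W)$, $(\hat Y,\hat W)\sim(Y,W)$, and $E[\hat Y\mid\hat B,\hat W]=\hat B$. On the line, the convex order is equivalent to equal means together with $E(B-c)_+\le E(Y-c)_+$ for all $c$.

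\begin{proof}[Proof of Theorem \ref{thm:set}]
Let $P\in\mathcal P$. Then $E_P[Y\mid D=d,Z,V]=m_{P,d}(V,X)$. Iterated expectations give \eqref{eq:means}, and Jensen's inequality gives \eqref{eq:cx}. Both sides of \eqref{eq:cx} are continuous in $c$, so one null set serves for all $c$.

Conversely, let $m\in\M(I)$. Under $\Pi_m$, the pair $(D,Z)$ has its observed distribution. By \eqref{eq:means} and \eqref{eq:cx}, $A_D$ is below $Y$ in the convex order given $(D,Z)$. Apply the cited theorem with $B=A_D$ and $W=(D,Z)$, and let $Q(\cdot\mid b,d,z)$ be the conditional distribution of $\hat Y$ given $(\hat B,\hat W)$. It has mean $b$ almost surely.

Draw $(V,A,D,Z)$ from $\Pi_m$. Then draw $Y_D$ from $Q(\cdot\mid A_D,D,Z)$, and draw $Y_{1-D}$ from $\{y^L,y^U\}$ with mean $A_{1-D}$. The vector $(Y_D,D,Z)$ has the observed distribution, and $E[Y_d\mid D,Z,V]=m_d(V,X)$ for both $d$. The resulting $P$ lies in $\mathcal P$ and has $m_P=m$.
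\end{proof}

Three lemmas are used for Theorem \ref{thm:lp}.

\begin{lemma}\label{lem:round}
Let $G$ be a grid, and let $\Pi$ satisfy (L1)--(L3) for $G$ with $A\in I^2$. Then some $\Pi'$ feasible for $\mathrm{LP}(G)$ has $\Gamma^\star(\Pi')=\Gamma^\star(\Pi)$.
\end{lemma}
\begin{proof}
Let $\xi$ be uniform on $(0,1]$ and independent of everything else. For $a$ between adjacent grid points $c<c'$, set $R(a,\xi)=c'$ if $\xi\le(a-c)/(c'-c)$, and $R(a,\xi)=c$ otherwise. Replace $A_d$ by $R(A_d,\xi)$, using the same $\xi$ for both $d$.

If $\phi$ is affine between adjacent grid points, then $E\,\phi(R(a,\xi))=\phi(a)$. This applies to $\phi(a)=a$ and to $\phi(a)=(a-c)_+$ with $c\in G$. Hence the objective, (L2), and the constraints from (R3) are unchanged. The vector $(V,A,\xi)$ is independent of $Z$ given $X$, which gives (L1). Since $R$ is nondecreasing in $a$, the order $A_0\le A_1$ is preserved. Finally, $E[Dh(Z)\mid V,A,\xi,X]\ge0$, and iterated expectations give the constraint from (R2).
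\end{proof}

\begin{lemma}\label{lem:real}
Let $\Pi$ be feasible for $\mathrm{LP}(G)$. Let $\V_1,\dots,\V_L$ partition $\V$, and let $\bar\omega_{dd'}(\cdot,z)$ be the average of $\omega_{dd'}(\cdot,z)$ on each cell. There is an $m\in\M(G)\cap\R$, with $m_0$ and $m_1$ taking values in $G$, such that
\[
|\Gamma^\star(m)-\Gamma^\star(\Pi)|\le2\max\{|y^L|,|y^U|\}\sum_{d,d'}\|\omega_{dd'}-\bar\omega_{dd'}\|_1 .
\]
\end{lemma}
\begin{proof}
By (L1), the distribution of $A$ given $(V,Z)=(v,z)$ depends only on $(v,x)$. So it is the distribution of $\alpha(v,\xi,x)$ for a Borel map $\alpha$ into $G^2$ and a uniform $\xi$. Let $\varphi(v,a,z)=\Pi(D=1\mid V=v,A=a,Z=z)$.

Every Borel probability on a Euclidean space is a Borel image of any atomless one. Hence there is a Borel map $T=(T_1,T_2):\V\to\V\times[0,1]$ that carries Lebesgue measure on each $\V_k$ to Lebesgue measure on $\V_k\times[0,1]$. Define
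\[
(m_0,m_1)(v,x)=\alpha(T(v),x),\qquad m_D(v,z)=\varphi\big(T_1(v),\alpha(T(v),x),z\big).
\]
Under $\Pi_m$, the vector $(T_1(V),A,D,Z)$ has distribution $\Pi$. Thus $m\in\M(G)$, and (R1) and (R3) hold where imposed. By (L1), $\E[m_D(v,Z)h(Z)\mid X=x]$ is the function $E_\Pi[Dh(Z)\mid V,A,X]$ evaluated at $(T_1(v),\alpha(T(v),x),x)$. This gives (R2).

The points $v$ and $T_1(v)$ lie in the same cell for almost every $v$, so $\Pi_m$ and $\Pi$ have the same objective value under the weights $\bar\omega$. Replacing $\bar\omega$ by $\omega$ changes each value by at most half the stated bound.
\end{proof}

\begin{lemma}\label{lem:compact}
Every sequence of distributions $\Pi_n$ of $(V,A,D,Z)$, with $A\in I^2$ and with $(V,Z)$ distributed as under $\PP$, has a weakly convergent subsequence. Along it, $E_{\Pi_n}[s(V,Z)f(V,A,D)]$ converges to its value under the limit, for every integrable $s$ and continuous $f$.
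\end{lemma}
\begin{proof}
The sequence is tight, because $(V,A,D)$ lies in a compact set and the distribution of $Z$ is fixed. The convergence holds for bounded continuous $s$. Such functions are dense in $L^1$ of the fixed distribution of $(V,Z)$, and the approximation error is uniform in $n$ because $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binary}]
If $Y\in G$ for a grid $G$, the right side of \eqref{eq:cx} is affine in $c$ between adjacent grid points. The left side is convex in $c$. So the inequalities on $G$ imply those on $I$.

For the second claim, take $G=\{y^L,y^U\}$ and no shape restrictions. Lemmas \ref{lem:round} and \ref{lem:real}, applied to $\Pi_{m_\PP}$, give an $m\in\M(G)$ with $m_0,m_1\in\{y^L,y^U\}$. If $m\in\M(I)$, then $m=m_P$ for some $P\in\mathcal P$. Under $P$, the conditional mean of $Y$ given $(D,Z,V)$ is an endpoint of $I$. Hence $Y\in\{y^L,y^U\}$ almost surely.
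\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
(i) Let $\mathcal B=\{\Gamma^\star(m):m\in\M(G)\cap\R\}$, which contains $\Gamma^\star(m_\PP)$. Every element of $\mathcal B$ is the value of a feasible point of $\mathrm{LP}(G)$. Take $\Pi_m$ if $G=I$, and apply Lemma \ref{lem:round} to $\Pi_m$ otherwise.

After multiplying the conditional constraints by bounded test functions, the objective and every constraint are either sums of expectations of the form in Lemma \ref{lem:compact} or restrictions to closed sets. So the optima are attained.

Along dyadic partitions, $\|\omega_{dd'}-\bar\omega_{dd'}\|_1\to0$. By Lemma \ref{lem:real}, every feasible value therefore lies in the closure of $\mathcal B$. It lies in $\mathcal B$ itself if the weights are constant on the cells of a finite partition.

It remains to show that $\mathcal B$ is an interval. For $m,m'\in\M(G)\cap\R$ and $\lambda\in[0,1]$, define $m^\lambda$ by
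\[
m^\lambda(v,\cdot)=
\begin{cases}
m(v_1/\lambda,v_2,\dots,v_K,\cdot)&\text{if }v_1<\lambda,\\
m'((v_1-\lambda)/(1-\lambda),v_2,\dots,v_K,\cdot)&\text{if }v_1>\lambda.
\end{cases}
\]
The pointwise restrictions (R1) and (R2) are preserved. The integrals in \eqref{eq:means}, \eqref{eq:cx}, and (R3) are convex combinations of those for $m$ and $m'$. So $m^\lambda\in\M(G)\cap\R$.

If the weights are bounded and continuous, a change of variables shows that $\lambda\mapsto\Gamma^\star(m^\lambda)$ is continuous. For general weights, this map is a uniform limit of such maps, by approximation in $L^1$. It joins $\Gamma^\star(m')$ to $\Gamma^\star(m)$, so $\mathcal B$ is an interval.

(ii) The first two claims follow from (i), Theorem \ref{thm:set}, and Corollary \ref{cor:binary}. For the third, $\M(I)\subseteq\M(G_n)$ gives $\ub(G_n)\ge\ub(I)$. Take maximizers $\Pi_n$, pass to a subsequence that attains $\limsup\ub(G_n)$, and let $\Pi$ be a limit from Lemma \ref{lem:compact}. Every $c\in I$ is a limit of points of $G_n$, and both sides of the inequality in (L2) are $1$-Lipschitz in $c$. Hence $\Pi$ is feasible for $\mathrm{LP}(I)$, and $\limsup\ub(G_n)\le\ub(I)$. The lower bound is treated in the same way.
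\end{proof}

\section{Proofs of Theorems \ref{thm:mst} and \ref{thm:gm}}\label{app:b}

By \eqref{eq:sep}, an increasing affine change of the outcome changes the MST, CvR, and sharp bounds by the same affine map. We therefore take $I=[0,1]$. Write $\bar m_d(x)=\int_\V m_d(v,x)dv$. Manski's bounds are
\[
M_d^L(x)=\operatorname*{ess\,sup}\mu_d(Z),\qquad M_d^U(x)=\operatorname*{ess\,inf}\{\mu_d(Z)+1-q_d(Z)\},
\]
where both extremes are taken given $X=x$. The necessity half of the next lemma is Lemma 4 of UZ.

\begin{lemma}\label{lem:manski}
The CvR constraints allow exactly the pairs $(\bar m_0,\bar m_1)$ with $M_d^L\le\bar m_d\le M_d^U$ almost surely for $d=0,1$.
\end{lemma}
\begin{proof}
The envelope consists of the inequalities $0\le m_{dD}\le e_d$ and $m_{dD}\le m_d\le m_{dD}+1-e_d$. Integrating the second pair over $v$ gives necessity. For sufficiency, take $m_d=\bar m_d$, $e_d=q_d$, and $m_{dD}=\mu_d$, all constant in $v$.
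\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mst}]
(i) Every MST-feasible point is CvR-feasible, so it suffices to show that the CvR bounds are no wider. Let $\tilde m$ be MST-feasible. Fix $x$, drop it from the notation, and put $b_d=\int_{O_d}\tilde m_d\,du$. By \eqref{eq:means},
\[
\mu_1(Z)=\int_0^{p(Z)}\tilde m_1\,du,\qquad \mu_1(Z)+1-q_1(Z)=1-\int_0^{p(Z)}(1-\tilde m_1)\,du .
\]
Both integrals are continuous and nondecreasing in their upper limit. Hence $M_d^L=b_d$ and $M_d^U=b_d+|O_d^c|$ for $d=1$. The same argument applies to $d=0$.

For a CvR-feasible point, Condition \ref{con:w} gives
\[
\int w_dm_d\,dv=\gamma_d\bar m_d+\int_{\{v_1\notin O_d\}}(w_d-\gamma_d)m_d\,dv .
\]
If $\gamma_d>0$, then $w_d\ge\gamma_d$. By Lemma \ref{lem:manski}, the right side then lies between $\gamma_db_d$ and $\gamma_db_d+\int_{O_d^c}w_d\,du$. If $\gamma_d<0$, the same holds with the two ends exchanged. In these two cases, and trivially if $\gamma_d=0$,
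\[
\gamma_db_d-\int_{O_d^c}(w_d)_-\,du\ \le\ \int w_dm_d\,dv\ \le\ \gamma_db_d+\int_{O_d^c}(w_d)_+\,du .
\]
Replacing $\tilde m_d$ on $O_d^c$ by $1\{w_d<0\}$, or by $1\{w_d>0\}$, preserves MST-feasibility. It attains the lower end, or the upper end, for both $d$ and all $x$ at once. By \eqref{eq:sep}, the CvR and MST bounds agree.

Under threshold crossing, take $\tilde m_d(u,x)=\E[Y_d\mid U=u,X=x]$. Then $\tilde m\in\M(I)$ by Jensen's inequality. The replacement changes $\tilde m_d$ only where $e_d=0$, so it stays in $\M(I)$. Both ends are therefore in the sharp identified set.

(ii) For each $x$, split $[0,1]$ into $\mathsf a=[0,p^L]$, $\mathsf c=(p^L,p^U]$, and $\mathsf n=(p^U,1]$. Choose four numbers $t_{1\mathsf a},t_{1\mathsf c},t_{0\mathsf c},t_{0\mathsf n}\in\{0,1\}$, and let $t_d(u,x)$ be the corresponding step function on $O_d(x)$. Consider the model with $D=1\{V_1\le p(Z)\}$, in which $Y_d=t_d(V_1,X)$ if $V_1\in O_d(X)$ and $Y_d=0$ otherwise. We show that one of these sixteen models has the stated property.

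An MST-feasible $\tilde m_1$ satisfies $\int_0^s\tilde m_1\,du=\int_0^st_1\,du$ at $s=p(Z)$ almost surely, and by continuity at $s=p^L$ and $s=p^U$. Since $t_1$ is $0$ or $1$ on each of $\mathsf a$ and $\mathsf c$, this forces $\tilde m_1=t_1$ on $O_1$. Likewise $\tilde m_0=t_0$ on $O_0$. Suppressing $x$, define
\[
a_d(u',u)=\begin{cases}t_d(u')&\text{if }u'\in O_d,\\ 1\{w_d(u)>0\}&\text{otherwise,}\end{cases}
\qquad g(u',u)=\sum_{d=0,1}w_d(u)\,a_d(u',u).
\]
The MST upper bound is $\Gamma_0+\E\int_0^1g(u,u)\,du$. The gain from exchanging the individuals at $u$ and $u'$ is the symmetric function
\[
\Delta(u,u')=g(u',u)+g(u,u')-g(u,u)-g(u',u').
\]

Let $\xi$ be uniform and independent of $(V,Z)$. Put $U'=\xi$ if $\Delta(V_1,\xi)>0$, and $U'=V_1$ otherwise. By the symmetry of $\Delta$, $U'$ is uniform given $Z$. Let $\Pi$ be the distribution obtained by setting $D=1\{U'\le p(Z)\}$ and $A_d=a_d(U',V_1)$. It satisfies (L1). Since $D=d$ implies $U'\in O_d$ almost surely, $(A_D,D,Z)$ is distributed as $(Y,D,Z)$. So $\Pi$ is feasible for $\mathrm{LP}(I)$. Its value is $\Gamma_0+E_\Pi[g(U',V_1)]$, which exceeds the MST upper bound by
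\[
\frac12\,\E\int_0^1\!\!\int_0^1\Delta(u,u')_+\,du\,du' .
\]

Suppose that this is zero in all sixteen models. Then, for almost every $x$, almost every $u\in\mathsf a$ and $u'\in\mathsf c$, and all choices of the four numbers,
\[
0\le-\Delta(u,u')=(t_{1\mathsf a}-t_{1\mathsf c})\{w_1(u)-w_1(u')\}+\psi(w_0(u))-\psi(w_0(u')).
\]
Here $\psi(s)=s_+-t_{0\mathsf c}s$, which is $s_+$ or $s_-$. Choose $t_{0\mathsf c}$ so that $\psi(w_0(u))=0$. Taking $t_{1\mathsf a}-t_{1\mathsf c}=\pm1$ then gives $w_1(u)=w_1(u')$. Taking instead $t_{1\mathsf a}=t_{1\mathsf c}$ gives $w_0(u)_\pm\ge w_0(u')_\pm$. In the same way, $u\in\mathsf n$ and $u'\in\mathsf c$ give $w_0(u)=w_0(u')$ and $w_1(u)_\pm\ge w_1(u')_\pm$.

All three intervals have positive length. So each $w_d$ equals a constant $\gamma_d$ on $O_d$, and $(w_d)_\pm\ge(\gamma_d)_\pm$ off $O_d$. This is Condition \ref{con:w}, contrary to the hypothesis.
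\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gm}]
By Lemma \ref{lem:manski} and \eqref{eq:sep}, $m$ attains the CvR upper bound if and only if, almost surely, $\bar m_d=M_d^U$ on $\{w_d>0\}$ and $\bar m_d=M_d^L$ on $\{w_d<0\}$. For the lower bound the roles are reversed.

(i) Take $m$ from Condition \ref{con:gm}. Changing $m_d$ on $N_d(m,x)$ keeps $m$ in $\M(I)$. Where $w_d\neq0$, setting it to $0$ or to $1$ there gives two values of $\bar m_d$ that differ by $1-\bar q_d$. Both lie in $[M_d^L,M_d^U]$, and this interval has length at most $1-\bar q_d$. So the two values are its endpoints. Choosing between them according to the sign of $w_d(x)$ attains either CvR bound.

(ii) Suppose that one CvR bound equals the corresponding sharp bound. By Theorem \ref{thm:lp}, it is attained by some $m\in\M(I)$. We show that this $m$ satisfies Condition \ref{con:gm}. Fix $d$ and, outside a null set, an $x$ with $w_d(x)\ne0$. After replacing $y$ by $1-y$ if necessary, we have $\bar m_d(x)=M_d^U(x)$. By \eqref{eq:means},
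\[
\delta(z):=\int_\V(1-m_d)(1-e_d)\,dv=\mu_d(z)+1-q_d(z)-\bar m_d(x),
\]
so $\delta(Z)$ has essential infimum zero given $X=x$. For $0<s<1$ and almost every $z$,
\[
1-\bar q_d(x)\le\int_\V(1-e_d)\,dv\le|\{v:m_d(v,x)>1-s\}|+\delta(z)/s .
\]
Take the essential infimum over $z$, and then let $s\downarrow0$. This gives $1-\bar q_d(x)\le|H|$, where $H=\{v:m_d(v,x)=1\}$.

On the other hand, \eqref{eq:cx} gives, for $c<1$,
\[
\int_He_d(v,z)\,dv\le\frac{S_d(c,z)}{1-c}\le\PP(Y>c\mid Z=z).
\]
The right side tends to zero as $c\uparrow1$, for almost every $z$, because $Y$ has no mass at the endpoints. Hence $H\subseteq N_d(m,x)$ up to a null set, and $|N_d(m,x)|\ge1-\bar q_d(x)$. The reverse inequality always holds.
\end{proof}

\section{Proofs of Theorem \ref{thm:rate} and Proposition \ref{prop:lower}}\label{app:c}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The containment follows from Theorem \ref{thm:lp}. For the inequality we may assume $5\uf<\lf^2N^2$. We shrink a grid solution toward zero and mix it with an expanded copy of the model in Assumption \ref{as:dens}(ii). Note that $\lf\le1/2$, and put
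\[
\kappa=2\lf,\quad \epsilon=\frac{\uf}{2N^2},\quad \eta=\frac{2\epsilon}{\lf},\quad \eta'=\frac\kappa8,\quad \lambda=\frac{\eta}{\eta+\eta'},\quad \theta=\lambda(1+\eta').
\]
Then $\epsilon\le\eta<1$, $\lambda\eta'=(1-\lambda)\eta$, and $1-\theta=(1-\lambda)(1-\eta)$. Also $\theta\le\frac98\,\eta/\eta'\le5\uf/(\lf^2N^2)$.

Let $P$ be as in Assumption \ref{as:dens}(ii), and let $\Pi^\circ=\Pi_{m_P}$. Given $(V,D,Z)$, the distribution of $Y_d$ under $P$ is a mixture. It puts weight $\kappa$ on the uniform distribution on $I$, and weight $1-\kappa$ on a distribution with some mean $b\in I$. Thus $m_{P,d}=(1-\kappa)b$, and $(1+\eta')|m_{P,d}|\le1$.

Let $\Pi$ be feasible for $\mathrm{LP}(G_N)$, and define $\Pi'$ as follows. With probability $1-\lambda$, draw from $\Pi$ and multiply $A$ by $1-\eta$. With probability $\lambda$, draw from $\Pi^\circ$ and multiply $A$ by $1+\eta'$. The expectation under $\Pi'$ of any function linear in $A$ is $1-\theta$ times that under $\Pi$ plus $\theta$ times that under $\Pi^\circ$. It follows that $\Pi'$ satisfies the equalities in (L2) and the constraints from (R3), and that
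\begin{equation}\label{eq:mix}
\Gamma^\star(\Pi')=(1-\theta)\Gamma^\star(\Pi)+\theta\,\Gamma^\star(m_P).
\end{equation}
Constraint (L1) and the rest of (L3) are preserved by positive scaling of $A$ and by mixing.

It remains to check the inequalities in (L2) for all $c\in I$. From now on, condition on $(D,Z)=(d,z)$ and write $S(c)=\E(Y-c)_+$. It suffices to treat $c\in[0,1]$. Indeed, when the means are equal, the inequality at $-c$ is equivalent to the inequality for $(-A_d,-Y)$ at $c$, and the grid and the assumptions are symmetric.

\emph{Step 1.} The convex function $c\mapsto E_\Pi(A_d-c)_+$ is at most $S$ on $G_N$, so it is at most the linear interpolant of $S$. Since $0\le S''\le\uf$, the interpolation error at $c$ is at most $\uf/2$ times the product of the distances to the two adjacent grid points. Write $1-c=s^2/N^2$ with $j\le s\le j+1$. This product is
\[
\frac{(s^2-j^2)\{(j+1)^2-s^2\}}{N^4}=\frac{s^2-\{s^2-j(j+1)\}^2}{N^4}\le\frac{1-c}{N^2}.
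\]
Hence $E_\Pi(A_d-c)_+\le S(c)+\epsilon(1-c)$ on $[0,1]$.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:shrink}
E_\Pi\big((1-\eta)A_d-c\big)_+\le S(c)+\epsilon(1-2c)_+ .
\end{equation}
Put $c'=c/(1-\eta)$. If $c'\ge1$, the left side is zero. Otherwise it is at most $S(c')+\epsilon(1-c')$, by Step 1. The density of $Y$ is at least $\lf$, so
\[
S(c)-S(c')\ge(c'-c)\PP(Y>c')\ge\eta c\lf(1-c')=2\epsilon c(1-c').
\]
The left side of \eqref{eq:shrink} is thus at most $S(c)+\epsilon(1-2c)(1-c')$, which proves the claim.

\emph{Step 3.} Condition also on $V$ under $P$, and write $a=m_{P,d}=(1-\kappa)b$. By the mixture representation and Jensen's inequality,
\[
E_P(Y-c)_+\ge\frac\kappa4(1-c)^2+(1-\kappa)(b-c)_+\ge\frac\kappa4(1-2c)_++(1-\kappa)(b-c)_+ .
\]
On the other hand, $(1+\eta')a-c\le a+\eta'-c=(1-\kappa)(b-c)+\kappa(\frac18-c)$, and $(\frac18-c)_+\le\frac18(1-2c)_+$. Therefore
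\[
\big((1+\eta')a-c\big)_+\le(1-\kappa)(b-c)_++\frac\kappa8(1-2c)_+ .
\]
Combining the two displays and averaging over $V$ gives
\begin{equation}\label{eq:expand}
E_{\Pi^\circ}\big((1+\eta')A_d-c\big)_+\le S(c)-\eta'(1-2c)_+ .
\end{equation}

We have $(1-\lambda)\epsilon\le(1-\lambda)\eta=\lambda\eta'$. So \eqref{eq:shrink} and \eqref{eq:expand} give $E_{\Pi'}(A_d-c)_+\le S(c)$, and $\Pi'$ is feasible for $\mathrm{LP}(I)$. Applying \eqref{eq:mix} to a maximizer and to a minimizer of $\mathrm{LP}(G_N)$ and subtracting, we obtain $\ub(I)-\lb(I)\ge(1-\theta)\{\ub(G_N)-\lb(G_N)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose $Y$ has a density and median $c$. By \eqref{eq:cx}, every $m\in\M(I)$ satisfies
\[
2\int_{\{v_1\le1/2\}}m_1\,dv\le c+2\int_\V(m_1-c)_+\,dv\le c+2\E(Y-c)_+ .
\]
Equality holds if $m_1=\E[Y\mid Y>c]$ on $\{v_1\le1/2\}$ and $m_1=\E[Y\mid Y\le c]$ elsewhere. This choice is in $\M(I)$ by Jensen's inequality. So the sharp upper bound is $c+2\E(Y-c)_+$.

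Split $[-1/2,1/2]$ into $N+1$ intervals of length $\ell=1/(N+1)$, with midpoints $c_i$. Let $g_i(y)=\cos(2\pi(y-c_i)/\ell)$ on the $i$th interval, and $g_i=0$ elsewhere. The function $g_i$ integrates to zero on each half of its interval and is orthogonal to affine functions. Moreover, $\int(y-c_i)_+g_i(y)\,dy=-\ell^2/(2\pi^2)$.

By linear algebra, some $g=\sum_it_ig_i$ with $\max_i|t_i|=1$ is orthogonal to $\phi_1,\dots,\phi_N$. Let $c=c_i$ for an index with $|t_i|=1$. Let $f$ equal $1/\{2(1+c)\}$ on $[-1,c]$ and $1/\{2(1-c)\}$ on $(c,1]$. The two densities $f\pm g/6$ lie in $[1/6,7/6]$, have median $c$, and have the same $\phi_j$-moments. In each model, let $Y_0$ and $Y_1$ have the given density and be independent of $V$. The two sharp upper bounds differ by
\[
\frac23\,\Big|\int(y-c)_+\,g(y)\,dy\Big|=\frac{\ell^2}{3\pi^2}.\qedhere
\]
\end{proof}

\end{document}
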